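\documentclass[osajnl2,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Power thresholds and instability of interface solitons in two-dimensional photonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study light trapped at the junction of square and hexagonal waveguide arrays with focusing Kerr nonlinearity, previously treated numerically on 96 sites [M.~I. Molina and Yu.~S. Kivshar, Opt. Lett. {\bf 33}, 2761 (2008)]. For the infinite lattice, we find the existence boundary of the {\em linear} interface modes in closed form and prove that the power threshold of the {\em nonlinear} modes jumps to zero there. We also prove that thresholdless solitons are not always stable, contrary to the conclusion drawn from the small lattice. Near an unbounded part of this boundary, no stable family leads from the linear mode to strong localization, and the ground state changes discontinuously with the power.
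\end{abstract}

\maketitle

Solitons in a uniform two-dimensional Kerr lattice require a minimum power~\cite{flach,w99}. This threshold can be lower at an edge~\cite{vicencio}, and it is also modified at a junction of square and hexagonal arrays, where solitons have been observed by Szameit {\em et al.}~\cite{szameit}. Molina and Kivshar~\cite{mk} studied a discrete model of this junction on 96 sites. They found a region of couplings with linear interface modes, and a corresponding steep ``hole'' in the threshold power. They also reported that every nonlinear mode born from a linear one is stable.

Several later works come close to this problem. For a {\em point} defect, numerical continuation gives stable segments separated by an unstable one~\cite{bm}. On the rigorous side, thresholds are known for metric grids with edges and other unbounded defects~\cite{bcdt}. Two solitons of equal power have been constructed in uniform lattices~\cite{js}, and ground states can be non-unique on some metric graphs~\cite{dst}. We know of no exact treatment of thresholds or stability for a junction of two-dimensional lattices.

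In this Letter, we determine the hole exactly (Result~1) and prove that its wall is vertical (Result~2). We then show that the stability statement of Ref.~\cite{mk} fails in large and infinite lattices (Result~3). The main tool is an obstruction to stability for a soliton that carries exactly half of its power in one guide.

We number the columns of the lattice by an integer $x$. The columns $x\le-1$ form a square lattice with coupling $V_s$ and guides at integer heights $y$. The columns $x\ge0$ form a hexagonal (six-neighbor) lattice with coupling $V_h$ and guides at $y\in\mathbb Z+x/2$. The guide $(-1,y)$ is joined to $(0,y)$ with coupling $V_b$. All couplings are positive. If $H$ denotes the coupling matrix, the modal amplitudes obey
\be
i\,dE_n/dz+(HE)_n+|E_n|^2E_n=0 .
\ee
A soliton $E=ue^{i\beta z}$ is a nonzero square-summable solution of
\be
\beta u=Hu+|u|^2u. \label{stat}
\ee
We write
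\be
P=\sum|u_n|^2,\quad Q=\sum|u_n|^4,\quad W=\la u,Hu\ra+\tfrac12Q .
\ee
The power $P$ and the Hamiltonian $-W$ are conserved, and every soliton satisfies $\beta P=\la u,Hu\ra+Q$. A {\em ground state} maximizes $W$ at fixed $P$. The bulk bands end at $\beta_0=\max(4V_s,6V_h)$, and $\beta_L\ge\beta_0$ denotes the top of the spectrum of $H$. We consider only $\beta\ge\beta_0$.

We begin with the linear modes. A Fourier transform in $y$ turns $\beta-H$ into a chain for each $k\in[-\pi,\pi]$. Its diagonal entries $A_j$ and couplings $J_j$ on the two sides, $j=s,h$, are
\be
A_j=\beta-2V_j\cos k,\quad J_s=V_s,\quad J_h=2V_h\cos\tfrac k2 .
\ee
Eliminating all sites of a half-chain except the last leaves there the diagonal entry
\be
m_j=A_j-\frac{J_j^2}{m_j}=\tfrac12\Big(A_j+\sqrt{A_j^2-4J_j^2}\Big).
\ee
It increases with $|k|$, and $\partial m_j/\partial\beta\ge1$. A decaying mode with $\beta>\beta_0$ exists exactly when $m_sm_h=V_b^2$. The product $m_sm_h$ is smallest at $\beta=\beta_0$, $k=0$, and grows without bound with $\beta$. Evaluating its minimum $V_c^2$ gives the existence diagram.

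{\bf Result 1.} {\em Linear interface modes with $\beta>\beta_0$ exist if and only if $V_b>V_c$, where, with $t=V_h/V_s$,
\be
\frac{V_c^2}{V_s^2}=
\begin{cases}
2-t+\sqrt{(2-3t)(2+t)}, & t\le 2/3,\\[2pt]
2t\big[3t-1+\sqrt{3t(3t-2)}\big], & t\ge2/3 .
\end{cases}
\ee
In that case $\beta_L$ is the root of $m_sm_h=V_b^2$ at $k=0$.}

The boundary has a cusp at $t=2/3$, $V_c=2V_s/\sqrt3$, where the two band edges coincide. At $t=1/2$ we get $V_c\approx1.62V_s$, and at $t=1$ we get $V_c\approx2.73V_s$. These values agree with the localized example ($V_b=2V_s$) and the repulsive example ($V_b=V_s$) of Ref.~\cite{mk}.

The same elimination yields two inequalities needed below. Evaluate $A_j$ and $m_j$ at $\beta=\lambda$, where $\lambda>\beta_L$, or $\lambda=\beta_L$ and $k\ne0$. Let $j'$ denote the side opposite to $j$. Eliminating everything except the $l$th column $x$ on side $j$ leaves the entry $d_x=m_j-\Gamma_l$, where
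\[
\Gamma_1=V_b^2/m_{j'}<m_j,\qquad \Gamma_{l+1}=J_j^2/(A_j-\Gamma_l).
\]
This increasing map has the fixed points $J_j^2/m_j$ and $m_j$, so $\Gamma_l$ tends monotonically to the first of them. Hence, for the transform $\hat u_x$ of any one column,
\begin{gather}
\la u,(\lambda-H)u\ra\ge\int d_x(k)|\hat u_x(k)|^2\frac{dk}{2\pi},\label{col}\\
d_x\ge D_j\equiv\min\Big\{\sqrt{A_j^2-4J_j^2},\ m_j-\frac{V_b^2}{m_{j'}}\Big\}.\nonumber
\end{gather}

Moreover, $d_x$ is concave in $c=\cos k$. Indeed, $A_j$ is affine and decreasing in $c$, and $J_j^2$ is affine and nondecreasing. Each step of the continued fractions for $1/m_j$ and $\Gamma_l$ therefore preserves the class of nonnegative, nondecreasing, convex functions of $c$. Bounding $d_x$ by its chord gives $\int d_x^{-1}dk/2\pi\le[d_x(0)d_x(\pi)]^{-1/2}$. Let ${\cal D}(\lambda)$ be the best constant in
\be
\la u,(\lambda-H)u\ra\ge{\cal D}(\lambda)|u_n|^2\quad\text{for all }u,n.\label{point}
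\ee
Then Eq.~(\ref{col}) and the Schwarz inequality give
\be
{\cal D}(\lambda)\ge\min_{j=s,h}\sqrt{D_j(0)D_j(\pi)} .\label{geo}
\ee

We now turn to the nonlinear modes and their threshold.

{\bf Result 2.} {\em (i) If $V_b\le V_c$, every soliton with $\beta\ge\beta_0$ has $P\ge\sqrt3\pi\beta_0/32>\beta_0/6$.

(ii) If $V_b>V_c$, ground states exist for all $0<P\le\pi\beta_0/4$. They exist for all $P>0$ if, in addition,
\be
V_h\le2V_s/3\quad\text{or}\quad V_b>2V_h.\label{pin}
\ee
They are positive up to a phase, have $\beta>\beta_L$, and form an orbitally stable set.}

Thus the threshold is discontinuous at every point of the curve $V_b=V_c$. Condition (\ref{pin}) omits only a thin wedge of the hole, with $2/3<t<(1+\sqrt3)/4\approx0.683$.

To prove (i), put $\lambda=\beta_0$, $\sigma=|\sin(k/2)|$, and $K=\la u,(\beta_0-H)u\ra$. The quantity $A_j^2-4J_j^2$ is a product of two nonnegative affine functions of $V_j$. It is therefore smallest at an end of the range $0\le V_s\le\beta_0/4$ or $0\le V_h\le\beta_0/6$. The end values are $\beta_0^2$, $\beta_0^2\sigma^2(1+\sigma^2)$, and $\frac49\beta_0^2\sigma^2(3+\sigma^2)$. Since $A_j\ge\beta_0/2$, we obtain
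\[
\sqrt{A_j^2-4J_j^2}\ge\beta_0\sigma,\qquad m_j\ge\beta_0(1+2\sigma)/4 .
\]
For the lattice whose band edge equals $\beta_0$, the end values also give $m_j(k)\ge(1+\sqrt3\sigma)m_j(0)$. Consequently $m_sm_h\ge(1+\sqrt3\sigma)V_b^2$, and
\[
D_j\ge\min\Big\{\beta_0\sigma,\frac{\sqrt3\,\sigma\, m_j}{1+\sqrt3\sigma}\Big\}\ge\frac{\sqrt3}{4}\beta_0\sigma .
\]
By Eq.~(\ref{col}), every column $f$ has $T\equiv\int\sigma|\hat f|^2dk/2\pi\le4K/(\sqrt3\beta_0)$. The Hausdorff--Young and H\"older inequalities give, for $\epsilon>0$,
\[
\sum|f|^4\le(T+\epsilon\|f\|^2)^2\!\int\!\frac{dk/2\pi}{(\sigma+\epsilon)^2}\le\frac{2(T+\epsilon\|f\|^2)^2}{\pi\epsilon}.
\]
The last step uses $(\epsilon+\sin\phi)^{-2}\le-\partial_\phi[\cos\phi/(\epsilon+\sin\phi)]$ on $[0,\pi/2]$. Choosing $\epsilon=T/\|f\|^2$ and summing over the columns, we find
\be
Q\le\frac{32}{\sqrt3\pi\beta_0}PK.
\ee
A soliton with $\beta\ge\beta_0$ has $K\le Q$, which proves (i). On either uniform lattice $d_x\ge\beta_0\sigma$, and the same argument gives $Q\le8PK/(\pi\beta_0)$.

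For (ii) we use concentration compactness~\cite{cl,w99}. Let $w(P)$ be the supremum of $W$. The linear mode with an envelope of length $\ell$ loses $O(\ell^{-2})$ in $\la u,Hu\ra$ and has $Q$ of order $\ell^{-1}$, so $w(P)>\beta_LP$. Hence $Q$, and with it $\max|u_n|$, stays away from zero along a maximizing sequence. After recentering, a subsequence has a nonzero weak limit, on the interface lattice or on one of the two uniform lattices. On any of these, rescaling a state of power $p\le P$ to power $P$ shows that
\[
W(u)\le\frac pP\,w(P)-\frac12\Big(\frac Pp-1\Big)Q(u).
\]
Both $P$ and $W$ split asymptotically between the limit and the remainder, by the Brezis--Lieb lemma. Applying this inequality to the two parts forces the limit to carry the whole power. The convergence is thus strong and the limit is a maximizer. Comparing it with $|u|$ and using Eq.~(\ref{stat}), we see that it is positive up to a phase, with $\beta>W/P>\beta_L$.

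It remains to exclude a maximizer on a uniform lattice. For $P\le\pi\beta_0/4$ such a state has $W=\beta_0P-K+Q/2\le\beta_0P$, which is too small. For larger $P$, assume (\ref{pin}). If $t\le2/3$, deleting the least useful of the three bond directions turns a hexagonal maximizer into a square-lattice state with no smaller $W$. So the host lattice $j$ can be taken square, unless $t>2/3$ and $V_b>2V_h$.

We claim that $\Delta(k)=V_b^2/m_{j'}-J_j^2/m_j$ is positive at $k=0$. Put $r(\beta)=m_s/m_h$ at $k=0$. Since $\partial_\beta\ln m_j=(A_j^2-4J_j^2)^{-1/2}$, the derivative $r'$ has the sign of $\beta(V_s-V_h)-3V_h^2$. There are three cases.
\begin{itemize}
\item Square host, $t\le2/3$. Here $r$ increases, so $V_b^2r>V_c^2r(\beta_0)=V_s^2$.
\item Square host, $t>2/3$. Here $A_s/J_s\ge A_h/J_h$, so $r\ge V_s/(2V_h)$. Also $V_c^2\ge2V_sV_h$, so again $V_b^2r>V_s^2$.
\item Hexagonal host, $t>2/3$. The function $r$ has no interior maximum and tends to $1$. Hence $4V_h^2r\le\max(V_c^2,4V_h^2)<V_b^2$.
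\end{itemize}

Now cut the maximizer $u$ at a distant column $f$, and use $f$ as the boundary column of side $j$. Replace the discarded tail by the linear response of side $j'$ to $f$. Both tails have norm $O(\|f\|)$, so $W-\beta P$ increases by at least
\be
\int\Delta(k)|\hat f(k)|^2\frac{dk}{2\pi}-O(\|f\|^4).\label{gain}
\ee
Restoring the power by rescaling costs only $O(\|f\|^4)$, because $u$ is stationary.

As the cut recedes, $\hat f$ concentrates at $k=0$. To see this, write the bulk Green function as $\rho(k)^{|x|}(A_j^2-4J_j^2)^{-1/2}$, where $\rho=J_j/m_j$ has its strict maximum $\rho_0<1$ at $k=0$. By Eq.~(\ref{stat}), the column norms $n_x$ satisfy
\[
[A_j(0)-o(1)]\,n_x\le J_j(0)(n_{x+1}+n_{x-1}),
\]
so $n_x=O((\rho_0+\epsilon)^{|x|})$ for every $\epsilon>0$. The columns of $u^3$ are then $O(\rho_0^{2|x|})$. The representation $u=(\beta-H)^{-1}u^3$ shows that the part of $\hat u_x$ outside any neighborhood of $k=0$ is $O(\rho_1^{|x|})$ with some $\rho_1<\rho_0$. On the other hand, positivity bounds $u$ below by a multiple of the Green function, so $n_x^{1/|x|}\to\rho_0$.

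The gain (\ref{gain}) is therefore positive for a distant cut, which contradicts $W(u)=w(P)$. Maximizing sequences are thus compact up to shifts along the interface. This gives existence and, by conservation of $P$ and $W$, orbital stability~\cite{cl}.

Next we examine the stability of the whole thresholdless family. For a positive soliton, $L_0=\beta-H-u^2$ is nonnegative with kernel $u$. Put $L=\beta-H-3u^2$. We use the standard criterion~\cite{vk}: if the minimum of $\la v,Lv\ra/\la v,L_0^{-1}v\ra$ over real $v\perp u$ is negative, it equals minus the square of a real growth rate. So a soliton is exponentially unstable unless
\be
\la v,Lv\ra\ge0\quad\text{for all real }v\perp u.\label{S}
\ee
We denote by $\theta=\max u_n^2/P$ the fraction of power in the brightest guide.

{\bf Result 3.} {\em Let $V_b>V_c$, and assume one of the following.

(A) $13\lambda-9{\cal D}(\lambda)<8\beta_L$ for some $\lambda>\beta_L$. This holds, in particular, if $V_h\le2V_s/3$ and $V_b\le1.3V_s$.

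(B) $V_h>2V_s/3$ and $V_b<V_c+\eta_0$, for a suitable $\eta_0(V_s,V_h)>0$.

Then:

(a) Every continuous, piecewise smooth family $u(\beta)$ of positive solitons that starts with $P\to0$ at $\beta_L$ and extends beyond $3\beta_L$ is exponentially unstable on some interval of $\beta$.

(b) On every connected finite sample containing a sufficiently large disk centered on the interface, the connected set of positive solitons bifurcating from the fundamental linear mode contains exponentially unstable solitons.

(c) If (\ref{pin}) holds, the ground state of the infinite lattice cannot be chosen continuously in $P$. At some power, two ground states with different $(\beta,\theta)$ coexist. In case (A), one has $\theta<1/2$ and the other $\theta>1/2$.}

All three parts rest on one assertion, which we call the obstruction. Consider a path of positive solitons that starts at $P\to0$, along which $P,\beta,\theta$ are continuous and $P$ does not decrease. Suppose that all of them satisfy (\ref{S}) and
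\be
W\ge\beta_LP .\label{E}
\ee
{\em Under (A) or (B), such a path cannot reach $\beta>3\beta_L$.}

To prove it, let $n$ be the brightest guide and $e_n$ the unit vector at $n$. Put $M=u_n^2$, $h=\la u,Hu\ra/P$, and $Y=Q/P$. Then $\beta=h+Y\le\beta_L+M$, and (\ref{E}) reads $h+Y/2\ge\beta_L$.

If $\theta\ge1/2$, Eq.~(\ref{point}) gives $h\le h_*\equiv\lambda-{\cal D}(\lambda)/2$, and therefore
\be
\beta\ge2\beta_L-h\ge2\beta_L-h_* .\label{start}
\ee
We check below that $h_*<\beta_L$ in both cases. Since $\beta\le\beta_L+P$, the path starts with $\theta<1/2$.

Now take $v=e_n-(u_n/P)u$ in (\ref{S}). Since $Lu=-2u^3$,
\be
\beta\ge3M-4\theta M+2\theta Y.\label{test}
\ee
As $Y\ge\theta M$, this implies $\beta\ge M[1+2(1-\theta)^2]$. For $\theta\le1/2$ we get $\beta\ge\frac32(\beta-\beta_L)$, that is, $\beta\le3\beta_L$. A path reaching $\beta>3\beta_L$ must therefore cross $\theta=1/2$.

At the crossing, put $a=(Hu)_n/u_n=\beta-M$. Inequality (\ref{test}) becomes $a\ge Y$. Together with $P/2=h+Y-a$ and (\ref{E}), this yields
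\be
P\le2h_*,\qquad h+a/2\ge\beta_L.\label{half}
\ee
Finally, apply Eq.~(\ref{point}) to $\tilde u=u+\frac12u_ne_n$. This vector has power $13P/8$, with $\tilde u_n^2=9P/8$ and $\la\tilde u,H\tilde u\ra=(h+a/2)P$. We find
\be
13\lambda-9{\cal D}(\lambda)\ge8(h+a/2)\ge8\beta_L,
\ee
which contradicts (A). Also, (A) and ${\cal D}\le\lambda$ give $\lambda<2\beta_L$, so that $h_*<(5\lambda+8\beta_L)/18<\beta_L$, as required.

For the explicit region in (A), set $V_s=1$ and $\lambda=5$. At $V_h=2/3$ and $V_b=1.3$,
\begin{align*}
m_s(0)&=(3+\sqrt5)/2,& m_s(\pi)&=(7+\sqrt{45})/2,\\
m_h(0)&=(11+\sqrt{57})/6,& m_h(\pi)&=19/3 .
\end{align*}
Thus $D_s(0)>2.07$, $D_s(\pi)>6.58$, $D_h(0)>2.44$, and $D_h(\pi)>6.08$. Equation (\ref{geo}) gives ${\cal D}>3.69$, so $13\lambda-9{\cal D}<32<8\beta_L$. Lowering the couplings can only raise ${\cal D}$, as one sees by replacing $u$ with $|u|$ in Eq.~(\ref{point}). This covers the stated region.

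In case (B) we contradict the first inequality of (\ref{half}) instead. Set $V_h=1$, so that $V_s<3/2$ and $\beta_0=6$. First take $V_b=V_c$. Then $V_c^2=2m_0$, where $m_0\le6$ is the value of $m_s$ at $\beta=6$, $k=0$.

At $\lambda=7$ we have $m_h(0)=4$, $m_h(\pi)=9$, and $m_s\ge m_0+1$. Hence $V_c^2/m_s\le12/7$ and $D_h(0)D_h(\pi)\ge\frac{16}7\cdot\frac{51}7>16$. On the square side,
\begin{align*}
D_s(0)&\ge\min\{\sqrt{49-28V_s},\,[m_s(0)+1]/2\},\\
D_s(\pi)&\ge\min\{\sqrt{49+28V_s},\,m_s(\pi)-4/3\}.
\end{align*}
The first bound decreases with $V_s$ and the second increases. They exceed $2.89$ and $5.66$, respectively, for $V_s\le1$, and $2.16$ and $7.55$ for $1\le V_s\le3/2$. In both ranges the product exceeds $16$, so ${\cal D}(7)>4$. Raising $V_b$ to $V_c+\eta$ changes $H$ by an operator of norm $\eta$. Taking $\lambda=7+\eta$, we obtain
\be
h_*\le5+\eta .\label{hB}
\ee

We now show that the path acquires a power above $2h_*$ while it is still broad. We use the sharp inequality~\cite{w83}
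\[
\int U^4\le\frac2N\int U^2\int|\nabla U|^2\quad\text{on the plane},
\]
where $N\approx11.70$ is the power of the Townes soliton. By reflection, it holds on a half-plane with the constant $4/N$. The known value of $N$ is our only numerical input.

Return to $V_b=V_c$. For small $\mu>0$ and real $u$, put $X=K+\mu P$. Below, $C$ denotes constants depending only on $V_s$. At $\lambda=6+\mu$ we have $m_h(0)-2\ge\sqrt\mu/C$. Hence $D_j(k)\ge\sqrt\mu/C$ and $D_j(\pi)\ge1/C$. By Eqs.~(\ref{col})--(\ref{geo}), each column carries a power at most $C\mu^{-1/2}X$, and $\max u_n^2\le C\mu^{-1/4}X$. The power $P_s$ of the entire square half satisfies
\[
(6-4V_s)P_s\le X+2V_c\|u_{-1}\|\,\|u_0\|\le C\mu^{-1/2}X,
\]
where $u_{-1}$ and $u_0$ are the boundary columns. So the columns $x\le0$ contribute at most $C\mu^{-3/4}X^2$ to $Q$.

We also have $2V_c\la u_{-1},u_0\ra\le m_0\|u_{-1}\|^2+2\|u_0\|^2$. The square half of $K$ absorbs the first term, because $m_s\ge m_0$. The hexagonal half, minus the second term, equals $\sum(u_n-u_{n'})^2$ over the hexagonal bonds. This sum is therefore at most $K$.

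Interpolate $u$ linearly on the unit equilateral triangles of that half, as in the finite-element method of Ref.~\cite{bp}. The resulting function $U$ satisfies $\int U^2\le\sqrt3P/2$ and $\int|\nabla U|^2\le K/\sqrt3$. On each triangle, the linear interpolant of $u^4$ exceeds $U^4$ by at most $6\max u_n^2$ times the squared oscillation of $u$. Hence
\[
\sum_{x\ge1}u^4\le\frac2{\sqrt3}\int U^4+CK\max u_n^2 .
\]
Combining these estimates with $4\mu PK\le X^2$ gives
\be
Q\le X^2\Big(\frac1{2\mu P_T}+C\mu^{-3/4}\Big),\quad P_T=\frac{\sqrt3}2N>10.13 .\label{townes}
\ee
Here $P_T$ is half the Townes power of the hexagonal lattice.

Now let $V_b=V_c+\eta$, so that $6<\beta_L\le6+\eta$. The path passes through $\beta=6+\mu+\eta$. For small $\mu$ and $\eta$, Eqs.~(\ref{start}) and (\ref{hB}) show that it does so before it meets $\theta=1/2$. At that point $X\le Q$, with $X$ still computed at $V_c$. Inequality (\ref{E}) gives $Q\le2(\mu+\eta)P$. By Eq.~(\ref{townes}),
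\[
P\ge\frac{\mu}{\mu+\eta}\,\frac{P_T}{1+2CP_T\mu^{1/4}} .
\]
Fixing $\mu$ small and then taking $\eta$ small, we get $P>10.1>2h_*$. Since $P$ does not decrease, the later crossing of $\theta=1/2$ violates (\ref{half}). This proves the obstruction.

To deduce (a), suppose that (\ref{S}) holds along the family. Differentiating Eq.~(\ref{stat}) in $\beta$ gives $Lu'=-u$. With $\alpha=P'/(2P)$, the vector $v=u'-\alpha u$ is orthogonal to $u$, and
\[
0\le\la v,Lv\ra=\alpha P-2\alpha^2Q .
\]
Hence $P'\ge0$. Also $(W-\beta_LP)'=(\beta-\beta_L)P'\ge0$, which gives (\ref{E}). The obstruction now applies, so (\ref{S}) must fail at some $\beta$, and by continuity on an interval.

For (b), extend the fields by zero outside the sample $\Omega$. Inequalities (\ref{point}) and (\ref{townes}) persist, and the top eigenvalue $\beta_\Omega$ tends to $\beta_L$ as the disk grows. So (a) holds with $\beta_\Omega$ in place of $\beta_L$. Suppose that the whole connected set satisfies (\ref{S}). We construct in it a family defined for all $\beta>\beta_\Omega$, contradicting (a).

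The polynomial system $\beta u=Hu+u^3$ has no solutions at infinity. By B\'ezout's theorem, it has exactly $3^{|\Omega|}$ complex solutions for each $\beta$, counted with multiplicity. For large $\beta$ they are all simple, being continuations of the anticontinuum states $u_n\in\{0,\pm\sqrt\beta\}$~\cite{ma}. The set of $\beta$ with a multiple solution is algebraic, and therefore finite. Between these exceptional values, the real solutions form analytic arcs with limits at their ends.

A positive arc bifurcates from the simple eigenvalue $\beta_\Omega$. It stays positive, including at its right end, because $\Omega$ is connected and $M\ge\beta-\beta_\Omega$. At each nondegenerate point of the connected set, (\ref{S}) and $\la u,Lu\ra<0$ imply that $L$ has exactly one negative eigenvalue. All arcs meeting at an exceptional point thus have the same Brouwer index. By invariance of the degree, as many arcs leave to the right as arrive from the left. The family can therefore always be continued, which proves (b).

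For (c), ground states satisfy (\ref{S}) and (\ref{E}) by maximality. Comparison with a single-site state gives $\beta\ge W/P\ge P/2$, so they reach $\beta>3\beta_L$. The obstruction then forbids a continuous choice. If $(\beta,\theta)$ were unique at every power, the compactness proved above would make it continuous, which is equally forbidden. In case (A), no ground state has $\theta=1/2$. The powers admitting $\theta<1/2$ and those admitting $\theta>1/2$ then form two nonempty closed subsets covering $(0,\infty)$, so these subsets intersect.

In conclusion, we have found the exact region of thresholdless solitons at a square--hexagonal interface and shown that the threshold jumps at its boundary. Just inside the region, along the whole branch $V_h\ge2V_s/3$ of the boundary, the solitons born from the linear mode cannot remain stable up to strong localization. An explicit example is $V_h=2V_s/3$ with $1.16\le V_b/V_s\le1.3$, where a broad and a narrow ground state coexist at one power. Our argument does not decide the stability question for smaller $V_h$ outside condition (A), or for the 96-site sample of Ref.~\cite{mk} itself.

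\begin{thebibliography}{14}

\bibitem{flach} S. Flach, K. Kladko, and R.~S. MacKay, Phys. Rev. Lett. {\bf 78}, 1207 (1997).

\bibitem{w99} M.~I. Weinstein, Nonlinearity {\bf 12}, 673 (1999).

\bibitem{vicencio} R.~A. Vicencio, S. Flach, M.~I. Molina, and Yu.~S. Kivshar, Phys. Lett. A {\bf 364}, 274 (2007).

\bibitem{szameit} A. Szameit {\em et al.}, Opt. Lett. {\bf 33}, 663 (2008).

\bibitem{mk} M.~I. Molina and Yu.~S. Kivshar, Opt. Lett. {\bf 33}, 2761 (2008); arXiv:0808.1268.

\bibitem{bm} V.~A. Brazhnyi and B.~A. Malomed, arXiv:1101.0501 (2011).

\bibitem{bcdt} W. Borrelli, N. Cangiotti, S. Dovetta, and L. Tentarelli, arXiv:2610.09908 (2026).

\bibitem{js} C. Ji and K. Sheng, arXiv:2612.28919 (2026).

\bibitem{dst} S. Dovetta, E. Serra, and P. Tilli, Adv. Math. {\bf 374}, 107352 (2020).

\bibitem{cl} T. Cazenave and P.-L. Lions, Commun. Math. Phys. {\bf 85}, 549 (1982).

\bibitem{vk} N.~G. Vakhitov and A.~A. Kolokolov, Radiophys. Quantum Electron. {\bf 16}, 783 (1973).

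\bibitem{w83} M.~I. Weinstein, Commun. Math. Phys. {\bf 87}, 567 (1983).

\bibitem{bp} D. Bambusi and T. Penati, Nonlinearity {\bf 23}, 143 (2010).

\bibitem{ma} R.~S. MacKay and S. Aubry, Nonlinearity {\bf 7}, 1623 (1994).

\end{thebibliography}
\end{document}
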